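\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\ea}{\mathsf{a}}
\newcommand{\eb}{\mathsf{b}}

\begin{document}
\title{Orderable polycyclic and hyperbolic manifold groups are determined by their division rings}
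\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field and let $G$ be an orderable group. The group algebra $kG$ generates a division ring $k(G)$ inside the ring of Mal'cev--Neumann series. Farkas, Schofield, Snider and Stafford proved that finitely generated torsion-free nilpotent groups are determined by these division rings.

We prove that $k(G)$ determines $G$ among all orderable groups when $G$ is polycyclic, free, or the fundamental group of a closed negatively curved manifold. The same holds whenever the centre of $G$ is finitely generated and the quotient by it is a residually finite or hyperbolic Poincar\'e duality group. The proof rests on a computation of the Hochschild homology of $k(G)$ that is valid for every orderable group.
\end{abstract}

\section{Introduction}

Let $k$ be a field and let $G$ be an orderable group, by which we mean that $G$ has a total order invariant under multiplication on both sides. The formal series on $G$ with well-ordered support form a division ring \cite{Ma,Ne}. We denote by $k(G)$ the division subring generated by $kG$. It does not depend on the order \cite{Hu}, and for $k=\mathbb C$ it is the Linnell skew field that underlies the $L^2$-invariants of $G$ (see \cite{JLo}). Our subject is the isomorphism question for these rings: does the $k$-algebra $k(G)$ determine $G$?

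For the group algebra itself there is no difficulty, because $G$ is the group of units of $kG$ modulo scalars. In $k(G)$ the group has no preferred position. Already $k(\ZZ^n)$ is a field of rational functions, in which $\ZZ^n$ is moved around by the Cremona group.

Farkas, Schofield, Snider and Stafford \cite{FSSS} gave a positive answer in 1982 for finitely generated torsion-free nilpotent groups. For torsion-free polycyclic groups, Stafford \cite{St} showed that the division ring determines the Hirsch length. If $G$ is free, then $k(G)$ is Cohn's free field, by a theorem of Lewin \cite{Le}. Recent work has concentrated on the existence and the universal properties of such division rings (see \cite{FS,JLo,OS,SP}). We know of no earlier theorem that recovers a non-nilpotent group from its division ring among all orderable groups.

We prove the following. Isomorphisms of division rings are $k$-linear, and no finiteness condition is imposed on $H$.

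\begin{theorem}\label{main}
Let $G$ be an orderable group which is either polycyclic or the fundamental group of a closed negatively curved manifold. If $H$ is an orderable group with $k(H)\cong k(G)$, then $H\cong G$.
\end{theorem}

\begin{theorem}\label{main2}
For every orderable group $G$, the Hochschild cohomological dimension of $k(G)$ over $k$ equals $\cd_kG$. If $G$ is free and $H$ is an orderable group with $k(H)\cong k(G)$, then $H\cong G$.
\end{theorem}

By Mostow rigidity, a closed hyperbolic manifold $M$ of dimension at least $3$ with orderable fundamental group can therefore be recovered up to isometry from $k(\pi_1M)$. Every closed hyperbolic $3$-manifold has a finite cover of this kind \cite{Ag,HW,DK}. Theorem \ref{main} is a special case of a statement about Poincar\'e duality groups.

\begin{theorem}\label{main3}
Let $G$ be an orderable group with finitely generated centre $Z$. Assume that $G/Z$ is a Poincar\'e duality group which is residually finite or word-hyperbolic. If $H$ is an orderable group with $k(H)\cong k(G)$, then $H\cong G$.
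\end{theorem}

Orderability cannot be weakened to one-sided orderability, even for polycyclic groups (Example \ref{flat}). We do not decide the question for arbitrary orderable groups, nor for the division rings attached in \cite{FS} to non-orderable hyperbolic $3$-manifold groups.

Here is the argument when the centre is trivial and $G$ is orientable. Taking leading terms of series, a device that goes back to \cite{FSSS}, gives homomorphisms $G\to H\to G$. The problem is that they might be degenerate. We show that the top Hochschild homology of $k(G)$ is a line, that it comes from the homology of $H$ as well as from that of $G$, and that residues of such classes only see leading terms. So the composite has nonzero degree.

The main step is Theorem \ref{HH}, which identifies the Hochschild homology and cohomology of $k(G)$ with those of $G$. For polycyclic groups this is immediate from Ore localization. For free groups it follows from \cite{Le}, and S\'anchez-Peralta \cite{SP} proved related localization theorems for certain iterated graphs of groups. To reach all orderable groups we use an induction on the complexity of rational expressions, a method due to Hughes \cite{Hu} and developed in \cite{DHS,Gr,JLo}.

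Section \ref{div} describes the division rings and sets up this induction. Section \ref{PD} collects what we need on Poincar\'e duality groups. In section \ref{hoch} we compute Hochschild homology, define residues and prove Theorem \ref{main2}. Theorems \ref{main3} and \ref{main} are proved in section \ref{two}, which closes with three examples.

\section{Notations}

These conventions hold throughout.
\begin{itemize}
\item $k$ and $F$ are fields of arbitrary characteristic.
\item An ordered group is a group with a chosen two-sided invariant total order.
\item Tensor products without a subscript are over $F$. So are Hochschild homology $\HH_n$ and cohomology $\HH^n$, and $F$ acts centrally on all bimodules.
\item Modules over a group are left modules. If $\chi$ is a character, $F_\chi$ is the corresponding one-dimensional module.
\item Sums and products of ordinals are the natural (Hessenberg) ones. They are commutative, associative and distributive, and they are strictly increasing in each variable on nonzero ordinals.
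\item $\varepsilon(\lambda)=\omega^{\omega^{\lambda+1}}$. This function is strictly increasing and satisfies $\varepsilon(\lambda)>\lambda$. The ordinals below $\varepsilon(\lambda)$ are closed under sums and products.
\end{itemize}

\section{Division rings of ordered groups}\label{div}

\subsection{Definitions}\label{defs}

Let $\Gamma$ be an ordered group and let $A$ be a twisted group algebra of $\Gamma$ over $F$. Thus $A$ is an $F$-algebra with a basis $\{\bg\}_{\gamma\in\Gamma}$ such that $\bar1=1$ and $\bg\bar\delta\in F^\times\overline{\gamma\delta}$. The \emph{monomials} $\lambda\bg$, with $\lambda\in F^\times$, form a group $E$, and $E/F^\times=\Gamma$.

By Neumann's lemma \cite{Ne}, a product $W_0\cdots W_n$ of well-ordered subsets of $\Gamma$ is well-ordered, and each of its elements has only finitely many factorizations. The series $\sum\lambda_\gamma\bg$ with well-ordered support form a division ring $K$ \cite{Ma,Ne}. For $x\in K^\times$ let $v(x)$ be the least element of its support and let $\ell(x)$ be the corresponding term. The maps $v:K^\times\to\Gamma$ and $\ell:K^\times\to E$ are homomorphisms.

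\begin{definition}
$D$ is the division subring of $K$ generated by $A$. For a subgroup $S\le\Gamma$, $D_S$ is the division subring generated by the monomials lying over $S$.
\end{definition}

For $A=kG$ we obtain $D=k(G)$. We shall use two known facts.

\begin{theorem}\label{known}
Let $G$ be an orderable group.
\begin{enumerate}
\item \textup{(Hughes \cite{Hu})} The rings $k(G)$ defined by two orders on $G$ are isomorphic by a map which is the identity on $kG$.
\item \textup{(see \cite[Theorem 2.2.4]{BR})} The quotient of $G$ by its centre is orderable.
\end{enumerate}
\end{theorem}

\begin{example}\label{central}
Let $G$ be orderable with centre $Z$, and put $\Gamma=G/Z$. Choose any orders on $\Gamma$ and on $Z$, and order $G$ lexicographically, with $Z$ convex. Let $F=k(Z)$ be the field of fractions of $kZ$. The $F$-span $A$ of $G$ in $k(G)$ is a twisted group algebra of $\Gamma$. The ring $K$ is a division subring of the ring of series on $G$, so $D=k(G)$. In this case $E=F^\times G$ and $F^\times\cap G=Z$.
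\end{example}

\begin{lemma}\label{centre}
In Example \ref{central}, let $\chi:G\to k^\times$ be a character. If $y\in K^\times$ satisfies $gyg^{-1}=\chi(g)y$ for all $g\in G$, then $y\in F$. In particular $F$ is the centre of $k(G)$.
\end{lemma}

\begin{proof}
Conjugation by $g$ is an order-preserving bijection of the support of $y$. The support is well-ordered, so this bijection is the identity. Let $h\in G$ lift an element of the support. Comparing the corresponding terms gives $ghg^{-1}=\chi(g)h$ in $kG$, whence $ghg^{-1}=h$. This holds for all $g$, so $h\in Z$.
\end{proof}

\subsection{Complexity}\label{compl}

We return to the general setting of \ref{defs}. Let $S\le\Gamma$ be nontrivial and finitely generated. It has a largest proper convex subgroup $N$. By H\"older's theorem, $N$ is the kernel of a nonzero nondecreasing homomorphism $\pi:S\to\RR$.

For a series $x$ supported on $S$ and $t\in\RR$, the \emph{component} $x_t$ is the part of $x$ supported on $\pi^{-1}(t)$. We call $x$ \emph{homogeneous} of degree $t$ if $x=x_t$. Put
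\[
R=\bigoplus_{sN\in S/N}D_N\bar s .
\]
This is a crossed product of $D_N$ with a finitely generated free abelian group. Hence it is a noetherian domain, and $D_S$ is its ring of left and of right fractions.

Consider the series whose components lie in $R$ and which have only finitely many nonzero components below any given degree. They form a division ring, inverses being given by the geometric series. Therefore every element of $D_S$ is of this form.

The next definition and lemma are a version of the complexity of \cite{Hu,DHS}. We include the proof, since we need the additive inequality in part 1.

\begin{definition}
An \emph{expression} $\ea$ has a value $|\ea|\in D^\times$, a finite set of \emph{letters} in $\Gamma$, and an ordinal $c(\ea)$. Expressions are generated by three rules.
\begin{enumerate}
\item The symbol $1$ is an expression, with value $1$, no letters and $c(1)=1$.
\item If $\ea,\eb$ are expressions, $e\in E$ and $|\ea|+|\eb|e\ne0$, then $\ea+\eb e$ is an expression with this value. Its letters are $v(e)$ and those of $\ea$ and $\eb$, and $c(\ea+\eb e)=c(\ea)+c(\eb)$.
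\item If $\ea,\eb$ are expressions, then so are $\ea\eb$ and $\ea^{-1}$, with the evident values and letters. We set $c(\ea\eb)=c(\ea)c(\eb)$ and $c(\ea^{-1})=\varepsilon(c(\ea))$.
\end{enumerate}
\end{definition}

Conjugating all monomials in $\ea$ by $e\in E$ gives an expression ${}^e\ea$ with value $e|\ea|e^{-1}$ and with $c({}^e\ea)=c(\ea)$. We have
\[
|\ea|e\cdot|\eb|f=|\ea\,{}^e\eb|\,ef,\qquad
(|\ea|e)^{-1}=|({}^{e^{-1}}\ea)^{-1}|\,e^{-1},
\]
and $|\ea|e+|\eb|f=|\ea+\eb(fe^{-1})|\,e$ if this sum is nonzero. So every $x\in D^\times$ can be written as $|\ea|e$. The least possible value of $c(\ea)$ is the \emph{complexity} $c(x)$, and we put $c(0)=0$. For $e,f\in E$ it follows that
\begin{equation}\label{ineq}
\begin{gathered}
c(exf)=c(x),\qquad c(x+y)\le c(x)+c(y),\\
c(xy)\le c(x)c(y),\qquad c(x^{-1})\le\varepsilon(c(x)).
\end{gathered}
\end{equation}
Call $\ea$ \emph{minimal} if $c(\ea)=c(|\ea|)$. By \eqref{ineq} and strict monotonicity, subexpressions of minimal expressions are minimal.

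\begin{lemma}\label{comp}
Let $S,\pi,N$ be as above, let $\ea$ be an expression with letters in $S$, and put $x=|\ea|$.
\begin{enumerate}
\item For every finite $T\subset\RR$ we have $\sum_{t\in T}c(x_t)\le c(\ea)$. In particular $c(x_t)<c(\ea)$ whenever $x_t\neq x$.
\item If $\ea$ is minimal and $x$ is homogeneous, then all letters of $\ea$ lie in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on the construction of $\ea$, and both are clear for $\ea=1$.

1. For a sum we apply \eqref{ineq} to each component. For a product $x=yz$, the components $x_t=\sum_{a+b=t}y_az_b$ with $t\in T$ involve finitely many pairs $(a,b)$, each only once. So there are finite sets $T',T''$ with
\[
\sum_{t\in T}c(x_t)\le\Big(\sum_{a\in T'}c(y_a)\Big)\Big(\sum_{b\in T''}c(z_b)\Big)\le c(\ea).
\]
Now let $\ea=\eb^{-1}$ and $y=|\eb|$. If $y$ is homogeneous then so is $x$, and the claim reduces to $c(x)\le c(\ea)$. Otherwise all components of $y$ have complexity below $c(\eb)$. Each $x_t$ is a finite signed sum of products of these components and of the inverse of the lowest one. All these factors have complexity below $\varepsilon(c(\eb))=c(\ea)$, and the ordinals below this bound are closed under sums and products.

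2. Let $\ea=\eb+\eb'e$ and write $x=y+ze$ accordingly. If $x$ has degree $t$, then $x=y_t+(ze)_t$. Part 1 and minimality force $y=y_t$ and $ze=(ze)_t$. By induction the letters of $\eb$ and $\eb'$ lie in $N$, so $y$ and $z$ have degree $0$. Hence $t=0$ and $v(e)\in N$.

If $\ea$ is a product, then the homogeneous element $x$ is the product of the lowest components of the two factors. By part 1 and minimality both factors are homogeneous, and induction applies. If $\ea=\eb^{-1}$, then $|\eb|=x^{-1}$ is homogeneous and induction applies again.
\end{proof}

\subsection{Monomial valuations}

A \emph{valuation} on $D$ is a homomorphism $u$ from $D^\times$ to an ordered group, trivial on $F^\times$, such that $u(x+y)\ge\min(u(x),u(y))$ whenever $x,y,x+y\ne0$.

\begin{proposition}\label{mono}
Let $u:D^\times\to\Lambda$ be a valuation. If $\alpha:\Gamma\to\Lambda$, $\gamma\mapsto u(\bg)$, is strictly increasing, then $u=\alpha\circ v$.
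\end{proposition}

\begin{proof}
Regard $\Gamma$ as an ordered subgroup of $\Lambda$. We prove $u(x)=v(x)$ by induction on $c(x)$, and we may assume $x=|\ea|$ with $\ea$ minimal. Let $S$ be generated by the letters of $\ea$. If $S=1$ then $x\in F^\times$ and we are done. Otherwise choose $\pi$ as in \ref{compl}. By Lemma \ref{comp}.2, $x$ is not homogeneous.

For $t\in\RR$ set
\[
I_t=\{0\}\cup\{y\in D^\times : u(y)\ge s\text{ for some }s\in S\text{ with }\pi(s)\ge t\}.
\]
These additive groups decrease with $t$, and $I_tI_{t'}\subset I_{t+t'}$. Write $y_{<t}=\sum_{a<t}y_a$. Call $y\in D_S$ \emph{regular} if $y_t\in I_t$ and $y-y_{<t}\in I_t$ for all $t$.

Monomials over $S$ are regular, and so are sums of regular elements. Products are regular too. Indeed $(yz)_t=\sum_{a+b=t}y_az_b\in I_t$, and for $t'$ large enough
\[
yz\equiv y_{<t'}z_{<t'}\equiv(yz)_{<t}\pmod{I_t}.
\]

Next let $y$ be regular with lowest component $y_a$, and suppose $u(y_a)=v(y_a)$. We claim that $y^{-1}$ is regular. The homogeneous element $y_a^{-1}$ lies in $I_{-a}$ and is therefore regular. So $q=1-y_a^{-1}y$ is regular, and its components have degree at least some $\eta>0$. Hence $q\in I_\eta$ and $u(1-q)=1$. The element
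\[
(1-q)^{-1}-(1+q+\dots+q^{n-1})=q^n(1-q)^{-1}
\]
lies in $I_{n\eta}$ and has no component of degree below $n\eta$. As $n$ is arbitrary, $(1-q)^{-1}$ is regular, which proves the claim.

If $\eb^{-1}$ is a subexpression of $\ea$, the lowest component of $|\eb|$ has complexity at most $c(\eb)<c(x)$. So $u$ and $v$ agree on it. It follows that the values of all subexpressions of $\ea$ are regular, and in particular $x$ is.

Let $x_a$ be the lowest component of $x$. Since $c(x_a)<c(x)$, we have $u(x_a)=v(x_a)=v(x)$. Moreover $x-x_a\in I_t$ for some $t>a$, so $u(x-x_a)>u(x_a)$. Thus $u(x)=u(x_a)=v(x)$.
\end{proof}

\section{Poincar\'e duality groups}\label{PD}

\begin{definition}(see \cite[VIII.10]{Br})
A group $\Gamma$ of type FP is a \emph{Poincar\'e duality group} of dimension $m$ if $H^i(\Gamma,\ZZ\Gamma)$ vanishes for $i\ne m$ and is infinite cyclic for $i=m$. The action on this cyclic group is the \emph{orientation character} $w:\Gamma\to\{\pm1\}$.
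\end{definition}

Such groups are finitely generated and torsion-free. Examples are the fundamental groups of closed aspherical manifolds and the torsion-free polycyclic groups, including the trivial group with $m=0$. Duality gives, for every $\Gamma$-module $M$, a natural isomorphism
\begin{equation}\label{dual}
H_m(\Gamma,M)\cong\{\xi\in M:\gamma\xi=w(\gamma)\xi\text{ for all }\gamma\in\Gamma\}.
\end{equation}
From now on we regard $w$ as a character with values in $F^\times$.

\begin{proposition}\label{hopf}
Let $\Gamma$ be a Poincar\'e duality group of dimension $m$ which is residually finite or word-hyperbolic. Let $\varphi$ be an endomorphism of $\Gamma$ with $w\varphi=w$ which is nonzero on $H_m(\Gamma,F_w)$. Then $\varphi$ is injective.
\end{proposition}

\begin{proof}
The map $\varphi_*$ factors through $H_m(\varphi(\Gamma),F_w)$. By Shapiro's lemma and \eqref{dual}, this is the space of invariants of $F[\Gamma/\varphi(\Gamma)]$. Hence $\varphi(\Gamma)$ has finite index.

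An endomorphism with image of finite index is injective if the group is finitely generated, torsion-free and residually finite, by a theorem of Hirshon \cite{Hi}. The same is true for torsion-free hyperbolic groups, by Sela's work on the Hopf property (see \cite{Se,BGHM}).
\end{proof}

\section{Hochschild homology}\label{hoch}

In this section $\Gamma$ is any ordered group, and $A$, $K$, $D$ are as in \ref{defs}.

\subsection{From modules to bimodules}

A $D$-bimodule $X$ gives an $F\Gamma$-module $X_\ad$, on which $\gamma$ acts by $x\mapsto\bg x\bg^{-1}$. The functor $X\mapsto X_\ad$ has a left adjoint $\Psi$. Explicitly, $\Psi(V)$ is the quotient of $D\otimes V\otimes D$ by the relations
\begin{equation}\label{rel}
x\bg\otimes u\otimes y=x\otimes\gamma u\otimes\bg y .
\end{equation}
In particular $\Psi$ is right exact and $\Psi(F\Gamma)=D\otimes D$.

A second bimodule attached to $V$ is the space $\widehat V$ of series $\sum u_\gamma\bg$ with $u_\gamma\in V$ and well-ordered support (compare the modules of series in \cite{Gr,JLi}). By Neumann's lemma the rule
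\[
\bar\delta\cdot(u\bg)\cdot\bar\eta=(\delta u)\,\bar\delta\bg\bar\eta
\]
makes it a $K$-bimodule. It contains $V=V\bar1$ as a submodule of $\widehat V_\ad$, and taking the coefficient of $\bar1$ is an equivariant retraction $\tau:\widehat V_\ad\to V$.

\begin{theorem}\label{inj}
For every $F\Gamma$-module $V$ the map
\[
\mu:\Psi(V)\to\widehat V,\qquad x\otimes u\otimes y\mapsto xuy,
\]
is injective.
\end{theorem}

\begin{proof}
Suppose not. Among all sums $z=\sum_{i=1}^px_i\otimes u_i\otimes y_i$ with $x_i,y_i\in D^\times$ that represent a nonzero element of $\ker\mu$, choose one for which
\[
\kappa=\sum_ic(x_i)c(y_i)
\]
is least. By \eqref{rel} we may move monomials from $x_i$ to $y_i$, and we may multiply $z$ on the right by a monomial. Neither operation changes $\kappa$. So we can assume
\[
x_i=|\ea_i|,\qquad y_i=|\eb_i|f_i,\qquad f_1=1,
\]
with minimal expressions $\ea_i,\eb_i$ and monomials $f_i$. Let $S$ be generated by the $v(f_i)$ and by the letters of these expressions. If $S=1$, then $z=1\otimes u\otimes1$ with $u=\mu(z)=0$, which is excluded.

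So $S\neq1$, and we choose $\pi$ and $R$ as in \ref{compl}. Let $\Theta$ be the set of triples $(i,a,b)$ such that the components $x_{i,a}$ and $y_{i,b}$ are nonzero. For each $t$ only finitely many of them satisfy $a+b=t$. Put
\[
z_t=\sum_{(i,a,b)\in\Theta,\ a+b=t}x_{i,a}\otimes u_i\otimes y_{i,b}.
\]
Then $\mu(z_t)$ is the part of $\mu(z)$ supported on $\pi^{-1}(t)$, so $\mu(z_t)=0$.

The function $a+b$ is not constant on $\Theta$. Otherwise all $x_i$ and $y_i$ would be homogeneous, so by Lemma \ref{comp}.2 all letters would lie in $\ker\pi$. The constant would then equal $\pi(v(f_i))$ for every $i$, and $f_1=1$ would give $\pi=0$.

Fix $t$ and choose $(i',a',b')\in\Theta$ with $a'+b'\ne t$. Lemma \ref{comp}.1 and distributivity give
\[
c(x_{i',a'})c(y_{i',b'})+\sum_{(i,a,b)\in\Theta,\ a+b=t}c(x_{i,a})c(y_{i,b})\le\kappa .
\]
The first term is nonzero, so the remaining sum is less than $\kappa$. By minimality $z_t=0$ in $\Psi(V)$.

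Finally choose nonzero $s,s'\in R$ such that $sx_i$ and $y_is'$ lie in $R$ for all $i$. Then $szs'$ is the finite sum of the tensors $(sx_i)_a\otimes u_i\otimes(y_is')_b$. Those with $a+b=t$ add up to the finite sum
\[
\sum_{d,d'}s_d\,z_{t-d-d'}\,s'_{d'}=0 .
\]
Thus $szs'=0$. Since $s$ and $s'$ are invertible in $D$, we get $z=0$, a contradiction.
\end{proof}

\begin{corollary}\label{exact}
The functor $\Psi$ is exact, and multiplication identifies $\Psi(F)$ with $D$.
\end{corollary}

\begin{proof}
The functor $V\mapsto\widehat V$ preserves injections, so by Theorem \ref{inj} the same holds for $\Psi$. For $V=F$ the image of $\mu$ is $D\subset K$.
\end{proof}

We compute group homology with the bar complex $C_n(\Gamma,V)$. It is spanned by the chains $u[\gamma_1|\dots|\gamma_n]$, whose first face is $\gamma_1^{-1}u[\gamma_2|\dots|\gamma_n]$ and whose last face is $u[\gamma_1|\dots|\gamma_{n-1}]$. For Hochschild homology we use the standard complex $X\otimes D^{\otimes n}$. The map
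\begin{equation}\label{j}
\begin{gathered}
j:C_n(\Gamma,X_\ad)\to X\otimes D^{\otimes n},\\
x[\gamma_1|\dots|\gamma_n]\mapsto(\bg_1\cdots\bg_n)^{-1}x\otimes\bg_1\otimes\dots\otimes\bg_n
\end{gathered}
\end{equation}
is unchanged when the $\bg_i$ are rescaled, and it commutes with every face map.

\begin{theorem}\label{HH}
For every $D$-bimodule $X$ there are natural isomorphisms
\[
H_n(\Gamma,X_\ad)\cong\HH_n(D,X),\qquad H^n(\Gamma,X_\ad)\cong\HH^n(D,X).
\]
The first one is induced by $j$.
\end{theorem}

\begin{proof}
Let $P_\bullet$ be a free resolution of the trivial module $F$. By Corollary \ref{exact}, $\Psi(P_\bullet)$ is a resolution of $D$ by free bimodules. The adjunction $\Hom(\Psi(P_\bullet),X)=\Hom(P_\bullet,X_\ad)$ gives the second isomorphism.

The map $j$ induces a morphism of homological $\delta$-functors in $X$, and both commute with direct sums. So it suffices to treat the free bimodule $X=D\otimes D$. For this $X$, the rule $(x\otimes y)\otimes u\mapsto y\otimes u\otimes x$ identifies the coinvariants of $X_\ad\otimes V$ with $\Psi(V)$. Hence $H_n(\Gamma,X_\ad)$ is the homology of $\Psi(P_\bullet)$. It vanishes for $n>0$, and for $n=0$ it is identified with $D$ by $x\otimes y\mapsto yx$. The same is true of $\HH_n(D,X)$.
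\end{proof}

\subsection{Residues}

In a group algebra, group homology is the summand of Hochschild homology that belongs to the trivial conjugacy class (see \cite{Bu}). The projection onto this summand extends to series.

For $d\in D$ let $d(\gamma)\in F\bg$ be its term at $\gamma$. Define $\res:\widehat V\otimes D^{\otimes n}\to C_n(\Gamma,V)$ by
\begin{equation}\label{res}
\res(x\otimes d_1\otimes\dots\otimes d_n)=\sum_{\gamma_1,\dots,\gamma_n}\tau\big(d_1(\gamma_1)\cdots d_n(\gamma_n)\,x\big)[\gamma_1|\dots|\gamma_n].
\end{equation}

\begin{lemma}\label{split}
The map $\res$ is a chain map, and $\res\circ j$ is the identity on $C_n(\Gamma,V)$.
\end{lemma}

\begin{proof}
Only the terms of $d_1,\dots,d_n,x$ at points $\gamma_1,\dots,\gamma_n,\gamma_0$ with $\gamma_1\cdots\gamma_n\gamma_0=1$ contribute to \eqref{res}. By Neumann's lemma there are finitely many such tuples. The condition is invariant under cyclic permutation, so the same tuples compute the residue of each face. We may therefore assume that $x$ and the $d_i$ are single terms.

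In that case $\res$ commutes with the first face because
\[
\tau(d_2\cdots d_nxd_1)=\gamma_1^{-1}\tau(d_1\cdots d_nx),
\]
and it commutes with the other faces by associativity. The last assertion is immediate from \eqref{j}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Take $F=k$ and $A=kG$. By Theorem \ref{HH}, the Hochschild dimension of $D=k(G)$ is at most $\cd_kG$.

For the reverse inequality, let $\theta:G^n\to V$ be a group cochain. By Neumann's lemma,
\[
\tilde\theta(d_1,\dots,d_n)=\sum_{g_1,\dots,g_n}\theta(g_1,\dots,g_n)\,d_1(g_1)\cdots d_n(g_n)
\]
is a well-defined Hochschild cochain with values in $\widehat V$. Comparing faces term by term shows that $\theta\mapsto\tilde\theta$ is a map of complexes. So is the map which sends a Hochschild cochain $f$ to
\[
(g_1,\dots,g_n)\mapsto\tau\big(f(g_1,\dots,g_n)(g_1\cdots g_n)^{-1}\big),
\]
and it takes $\tilde\theta$ back to $\theta$. Thus $H^n(G,V)$ is a direct summand of $\HH^n(D,\widehat V)$, and the two dimensions agree.

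Now let $G$ be free and let $k(H)\cong D$. Then $\cd_kH\le1$. A torsion-free group with this property is free, by the theorem of Stallings and Swan in the form given by Dunwoody \cite{Du}.

It remains to compare ranks. The augmentation ideal of a free group of rank $r$ is a free module of rank $r$. By Corollary \ref{exact}, the kernel of the multiplication $D\otimes D\to D$ is then free of rank $r$ over $D\otimes D^{\op}$. This ring maps to the division ring of series on the lexicographically ordered group $G\times G^{\op}$, so the rank of a free module over it is well defined. Hence $G$ and $H$ have the same rank. \qed

\section{Two groups with the same division ring}\label{two}

Let $G$ and $H$ be as in Theorem \ref{main3}, with centres $Z$ and $Z'$. Put $\Gamma=G/Z$ and $\Gamma'=H/Z'$, and identify $k(G)=k(H)=D$. By Lemma \ref{centre} the centre of $D$ is
\[
F=k(Z)=k(Z').
\]
It is a purely transcendental extension of $k$.

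Example \ref{central} now describes the $F$-algebra $D$ in two ways, and the results of sections \ref{div} and \ref{hoch} apply to both. Objects belonging to $H$ carry a prime. Leading terms give homomorphisms
\[
\alpha:\Gamma\to\Gamma',\quad\gamma\mapsto v'(\bg),\qquad\qquad
\beta:\Gamma'\to\Gamma,\quad\gamma'\mapsto v(\bg').
\]

\subsection{The quotients by the centres}

Let $m$ be the dimension of $\Gamma$ and $w$ its orientation character. Multiplying the term at $\gamma$ of a series by $w(\gamma)$ defines an automorphism $\sigma$ of $K$. It preserves $D$ and $v$, and $\sigma^2=1$.

The next lemma is the analogue for $D$ of the Calabi--Yau duality of the group algebra of an aspherical manifold, which is due to Kontsevich (see \cite[Corollary 6.1.4]{Gi} and \cite{VdB}).

\begin{lemma}\label{top}
For every $D$-bimodule $X$,
\[
\HH_m(D,X)\cong\{\xi\in X: d\xi=\xi\sigma(d)\text{ for all }d\in D\}.
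\]
\end{lemma}

\begin{proof}
Theorem \ref{HH} and \eqref{dual} give this description with $d$ running over the elements $\bg$. For fixed $\xi$, the $d$ with $d\xi=\xi\sigma(d)$ form a division subring containing $F$. If it contains all $\bg$, it is $D$.
\end{proof}

We have assumed nothing about the homology of $H$, so we must first produce a fundamental class for $\Gamma'$.

\begin{lemma}\label{class}
There is a character $\chi:\Gamma'\to k^\times$ with $H_m(\Gamma',k_\chi)\ne0$.
\end{lemma}

\begin{proof}
We first show that every $k\Gamma'$-module $U$ with $H_m(\Gamma',U)\ne0$ has a one-dimensional submodule. Put $V=F\otimes_kU$ and form the bimodule $\widehat V$ of series on $\Gamma'$. By Lemma \ref{split}, $\HH_m(D,\widehat V)\ne0$. Lemma \ref{top} then provides a nonzero $\xi\in\widehat V$ with $\bg'\xi=\xi\sigma(\bg')$ for all $\gamma'\in\Gamma'$.

Let $u\in V$ be the leading coefficient of $\xi$. Comparing leading terms gives $\gamma'u=\chi(\gamma')u$ for some character $\chi:\Gamma'\to F^\times$. Write $u=\sum f_i\otimes u_i$ with $u_i\neq0$ and with the $f_i$ linearly independent over $k$. The equation
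\[
\sum f_i\otimes\gamma'u_i=\sum\chi(\gamma')f_i\otimes u_i
\]
shows that the $k$-span of the $u_i$ is stable under $\Gamma'$. So $\chi(\gamma')$ is an eigenvalue of a matrix over $k$. As $k$ is algebraically closed in $F$, it lies in $k$. The same equation now shows that $ku_1$ is a submodule of $U$.

By Lemma \ref{split} applied to $\Gamma$ and $F_w$, some bimodule has nonzero $\HH_m$. By Theorem \ref{HH} applied to $\Gamma'$, there is therefore a $k\Gamma'$-module $U$ with a nonzero class $\zeta\in H_m(\Gamma',U)$. Homology commutes with direct limits, so by Zorn's lemma there is a submodule $U_1$ which is maximal such that the image of $\zeta$ in $H_m(\Gamma',U/U_1)$ is nonzero.

By the first part, $U/U_1$ contains some $k_\chi$. By maximality, $\zeta$ dies when we also divide by $k_\chi$. The long exact sequence gives $H_m(\Gamma',k_\chi)\ne0$.
\end{proof}

\begin{proposition}\label{degree}
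The endomorphism $\beta\alpha$ of $\Gamma$ preserves $w$ and acts on $H_m(\Gamma,F_w)$ by $\pm1$.
\end{proposition}

\begin{proof}
Take $\chi$ from Lemma \ref{class}, and let $\sigma'$ be the automorphism of $K'$ which multiplies the term at $\gamma'$ by $\chi(\gamma')$. It preserves $D$ and $v'$. Let $\xi'$ be a generator of $F_\chi$. In the bimodule of series on $\Gamma'$ with coefficients in $F_\chi$ we have $d\xi'=\xi'\sigma'(d)$, so $X=\xi'D$ is a sub-bimodule. Lemma \ref{split} gives maps
\[
H_m(\Gamma',F_\chi)\xrightarrow{\ j'\ }\HH_m(D,X)\xrightarrow{\ \res'\ }H_m(\Gamma',F_\chi)
\]
whose composite is the identity. In particular $\HH_m(D,X)\ne0$.

By Lemma \ref{top} there is an element $\xi=\xi'x$, with $x\in D^\times$, such that $d\xi=\xi\sigma(d)$ for all $d$. Taking $\xi$ as the generator of $F_w$, we can therefore also view $X=\xi D$ as a sub-bimodule of the series on $\Gamma$ with coefficients in $F_w$. This gives a second pair of maps
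\[
H_m(\Gamma,F_w)\xrightarrow{\ j\ }\HH_m(D,X)\xrightarrow{\ \res\ }H_m(\Gamma,F_w)
\]
whose composite is the identity.

An element $\xi y$ satisfies the condition of Lemma \ref{top} exactly when $y$ is central. So $\HH_m(D,X)$ is one-dimensional over $F$. Hence $j$ and $j'$ are isomorphisms with inverses $\res$ and $\res'$, and
\begin{equation}\label{one}
(\res\circ j')\circ(\res'\circ j)=\mathrm{id}.
\end{equation}

Next we determine the leading terms of $x$. The equation $d\xi=\xi\sigma(d)$ says that $\sigma'(d)=x\sigma(d)x^{-1}$. Put
\[
y=\sigma'(x)x=x\sigma(x).
\]
As $\sigma^2=1$, the automorphism $\sigma'^2$ is conjugation by $y$. This means that $\bg'y\bg'^{-1}=\chi(\gamma')^{-2}y$ for all $\gamma'\in\Gamma'$, so $y\in F^\times$ by Lemma \ref{centre} applied to $H$. It follows that $v(x)^2=1$ and $v'(x)^2=1$. Ordered groups are torsion-free, and we conclude that
\begin{equation}\label{lead}
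v(x)=1,\qquad v'(x)=1,\qquad\ell(x)^2=y=\ell'(x)^2\ \text{ in }F^\times.
\end{equation}

Now expand everything as series on $\Gamma'$. Leading terms in $\bg\xi=w(\gamma)\xi\bg$ give $\chi\alpha=w$. The map $j$ sends $\xi[\gamma_1|\dots|\gamma_m]$ to
\[
(\bg_1\cdots\bg_m)^{-1}\xi'x\otimes\bg_1\otimes\dots\otimes\bg_m .
\]
By \eqref{lead}, the least elements of the supports of these $m+1$ factors have product $1$. Any other choice of elements from the supports has a strictly larger product. So only the leading terms contribute to \eqref{res}, and the residue is
\[
\ell'(x)\,\xi'[\alpha(\gamma_1)|\dots|\alpha(\gamma_m)].
\]
Thus $\res'\circ j=\ell'(x)\alpha_*$. Exchanging the two groups and using $\xi'=\xi x^{-1}$, we get $w\beta=\chi$ and $\res\circ j'=\ell(x)^{-1}\beta_*$. By \eqref{one}, $\beta_*\alpha_*$ is multiplication by $\ell(x)/\ell'(x)$, which is $\pm1$ by \eqref{lead}.
\end{proof}

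\begin{corollary}\label{quot}
The map $\alpha:\Gamma\to\Gamma'$ is an isomorphism.
\end{corollary}

\begin{proof}
By Propositions \ref{degree} and \ref{hopf}, $\alpha$ is injective. Its definition does not involve the order on $\Gamma$. By Theorem \ref{known} we may therefore replace that order by the one pulled back along $\alpha$. Proposition \ref{mono} then gives $v'=\alpha\circ v$. Since $v'$ is surjective, so is $\alpha$.
\end{proof}

\subsection{The centres}

Leading terms can be degenerate on the centre, as they are for $G=\ZZ$ and the substitution $t\mapsto t+1$. We correct this using the fact that singular integer matrices have stable range one (see \cite{KL}).

\begin{lemma}\label{matrix}
Let $P$ and $Q$ be integer $r\times r$ matrices with $\det P=0$. Then $P+L(1-QP)\in\GL_r(\ZZ)$ for some integer matrix $L$.
\end{lemma}

\begin{proof}
Let $U\subset\ZZ^r$ be spanned by the rows of $1-QP$. Together with the rows of $P$ it generates $\ZZ^r$. After invertible row operations, the first row of $P$ is zero. So it suffices to prove the following: if $p_2,\dots,p_r$ and a subgroup $U$ generate $\ZZ^r$, then there are $u_i\in U$ such that $u_1,p_2+u_2,\dots,p_r+u_r$ is a basis.

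The group $\ZZ^r/U$ is generated by $r-1$ elements. By the Smith normal form, $U$ contains the first vector $e_1$ of some basis. This settles the case $r=1$. If $r>1$, add a multiple of $e_1$ to $p_r$ to make its first coordinate equal to $1$, and apply induction to $\ZZ^r/\ZZ p_r\cong\ZZ^{r-1}$.
\end{proof}

\subsection{Proof of Theorems \ref{main3} and \ref{main}}

The field $F=k(Z')$ is finitely generated over $k$, so it equals $k(Z'')$ for a finitely generated subgroup $Z''\le Z'$. Elements of $k(Z'')$ are series supported on $Z''$, hence $Z''=Z'$. Thus $Z$ and $Z'$ are both free abelian, of rank equal to the transcendence degree of $F$.

The homomorphism $\ell':E\to E'$ is the identity on $F^\times$ and induces $\alpha$ on the quotients. By Corollary \ref{quot} it is an isomorphism, and we use it to identify $E$ with $E'$. Then $G$ and $H$ are subgroups of $E$ with
\[
F^\times G=E=F^\times H,\qquad F^\times\cap G=Z,\qquad F^\times\cap H=Z'.
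\]
Let $\rho:F^\times\to Z$ be the valuation of $k(Z)$ defined by an order on $Z$. It extends to a homomorphism $E\to G$ by $\lambda g\mapsto\rho(\lambda)g$. Call its restriction $p:H\to G$, and define $q:G\to H$ in the same way. Both induce the identity on $E/F^\times$. Let $P:Z'\to Z$ and $Q:Z\to Z'$ be their restrictions, written as matrices.

Suppose that $\det P\ne0$. Then distinct elements of $Z'$ have distinct valuations, so $\rho$ maps every nonzero element of $kZ'$ into $P(Z')$. As $F$ is the field of fractions of $kZ'$, we get $Z=\rho(F^\times)=P(Z')$. Hence $P$ is bijective, and so is $p$.

Suppose that $\det P=0$. The map $n(h)=h\cdot qp(h)^{-1}$ takes values in the centre $Z'$, and is therefore a homomorphism $H\to Z'$. Choose $L:Z'\to Z$ as in Lemma \ref{matrix}. The homomorphism
\[
H\to G,\qquad h\mapsto p(h)\,L(n(h)),
\]
induces the identity on $E/F^\times$ and restricts to $P+L(1-QP)$ on the centres. So it is an isomorphism. This proves Theorem \ref{main3}.

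If $G$ is orderable and polycyclic, then $Z$ is finitely generated, and $G/Z$ is torsion-free by Theorem \ref{known}. A torsion-free polycyclic group is a residually finite Poincar\'e duality group. The fundamental group of a closed negatively curved manifold of dimension at least $2$ is a word-hyperbolic Poincar\'e duality group with trivial centre. Theorem \ref{main} follows. \qed

\begin{remark}
Residual finiteness and hyperbolicity were used only in Proposition \ref{hopf}. In characteristic zero it is enough that $G/Z$ be a Hopfian Poincar\'e duality group. Indeed the integer degree of $\beta\alpha$ is then $\pm1$ by Proposition \ref{degree}. It is divisible by the index of the image, so $\beta\alpha$ is surjective and hence injective.
\end{remark}

The first two examples below apply the theorems, and the third shows the role of the order.

\begin{example}
For $P\in\GL_n(\ZZ)$ let $G_P=\ZZ^n\rtimes_P\ZZ$. The ring of fractions of $kG_P$ is that of the skew Laurent ring $k(x_1,\dots,x_n)[t^{\pm1};P]$, where $P$ acts by a monomial substitution. It depends only on the conjugacy class of $P$ in the Cremona group.

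If all eigenvalues of $P$ are real and positive, then $P$ preserves the lexicographic order attached to a triangularizing basis of $\RR^n$, and $G_P$ is orderable. For two such matrices, Theorem \ref{main} says that the division rings are isomorphic only if the groups are. In particular this applies when the matrices are conjugate in the Cremona group.
\end{example}

\begin{example}
Baumslag \cite{Ba} constructed residually nilpotent groups $H$ which are not free but have the same lower central quotients as a free group. These quotients are torsion-free, so $H$ is orderable. By Theorem \ref{main2}, $k(H)$ is not a free field.
\end{example}

\begin{example}\label{flat}
Let
\[
P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
These involutions are classically conjugate in the Cremona group: the elements $x+y$ and $x/y$ generate $k(x,y)$, and exchanging $x$ and $y$ fixes the first and inverts the second. Hence $kG_P$ and $kG_Q$ have isomorphic division rings of fractions.

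The two groups are not isomorphic, since their abelianizations are $\ZZ^2$ and $\ZZ^2\oplus\ZZ/2$. Both are fundamental groups of closed flat $3$-manifolds. They are poly-$\ZZ$, so they admit one-sided invariant orders, but neither is orderable.
\end{example}

\end{document}
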